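\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tL}{\widetilde{\Lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{FUCHSIAN AND KLEINIAN LATTICES WHOSE ELEMENTS HAVE COMMON POWERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
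It is an open question whether two lattices in $\PSL(2,\R)$ or $\PSL(2,\C)$ with the same axes are commensurable. We study its Burnside form, in which every loxodromic element of either lattice has a power in the other, with no bound on the exponents.

We prove commensurability when one of the lattices has algebraic traces and its Galois conjugates satisfy a condition on their translation lengths. The condition holds for all lattices with at most two unbounded places and for all non-uniform lattices with a modular embedding, in particular for all Hecke groups and all lattice Veech groups. The proof rests on a finiteness theorem for the conjugates of a fixed element that have a power in a given non-arithmetic lattice.
\end{abstract}

\maketitle
\pagestyle{plain}

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be $\PSL(2,\R)$ or $\PSL(2,\C)$. Commensurable lattices in $G$ have the same set of axes of loxodromic elements. Whether the converse holds is a question that goes back to Mess \cite{Mess}; see the survey of Reid \cite{Reid}. Long and Reid \cite{LR} proved the converse for arithmetic Fuchsian groups, and McShane \cite{McS} proved it for almost all Fuchsian groups. Yang and Jiang \cite{YJ} treated finitely generated subgroups of a common Kleinian group of infinite covolume. These results leave open the case of a given non-arithmetic lattice with algebraic traces, such as a Hecke group or a non-arithmetic Kleinian lattice.

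Commensurable lattices share more than their axes. We call two lattices $\Gamma$ and $\Lambda$ \textit{elementwise commensurable} if every loxodromic element of either one has a nonzero power in the other. For Fuchsian groups this says that the axes agree and that along each axis the two translation lengths have a rational ratio. A positive answer to the question of Mess would imply a positive answer to the following one.

\medskip
\centerline{\textit{Are elementwise commensurable lattices commensurable?}}
\medskip

This is a problem of Burnside type, and it cannot be decided inside $\Gamma$ alone. Indeed, a Fuchsian lattice has a finite index subgroup that maps onto an infinite torsion group, and the kernel is a subgroup of infinite index containing a power of every element.

We answer the question positively for a large class of non-arithmetic lattices. To our knowledge the answer was not known for any non-arithmetic lattice with algebraic traces. The results are partial in two respects. We do not settle the question of Mess, and our hypothesis may fail for some lattices with three or more unbounded places. The remaining cases are described in \S\ref{S:left}.

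We need some notation. Let $\Gamma$ be a lattice with algebraic traces, which is automatic if $G=\PSL(2,\C)$. Each place $v$ of its invariant trace field gives a translation length $\ell_v$ on $\Gamma$, and the defining place $v_0$ gives the usual translation length $\ell$. We call $v$ \textit{unbounded} if $\ell_v$ is not identically zero, and we write $S$ for the finite set of unbounded places other than $v_0$. The lattice is arithmetic exactly when $S$ is empty. A loxodromic element $w\in\Gamma$ is \textit{dominant} if there are weights $a_u>0$ such that
$$\sum_{u\in S}a_u\frac{\ell_u(w)}{\ell(w)}\;>\;\sup_{\gamma}\sum_{u\in S\setminus\{v\}}a_u\frac{\ell_u(\gamma)}{\ell(\gamma)}\qquad\text{for every }v\in S,$$
where $\gamma$ runs over the loxodromic elements of $\Gamma$. If $S=\{v\}$, this only asks that $\ell_v(w)>0$.

Section 1 collects the facts about Galois conjugates that we use. In Section 2 we map hyperbolic space equivariantly to the spaces on which the conjugates act, and we bound how much these maps stretch.

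Section 3 contains the main step, which is Theorem~\ref{T:finite} below.

\begin{thmA}
Let $\Gamma\subset\PSL(2,\Qb)$ be a lattice in $G$ and let $w\in\Gamma$ be dominant. Let $\Lambda\subset\PSL(2,\Qb)$ be a finitely generated group that is bounded at every place at which $\Gamma$ is bounded. Then the $\Lambda$-conjugates of $w$ that have a power in $\Gamma$ fall into finitely many $\Gamma$-conjugacy classes.
\end{thmA}

The closed geodesics in Theorem A have no a priori bound on their length. We show that each of them passes through a point at which the conjugate of $w$ has small displacement at all places simultaneously. Such a point is found by a variant of Pliss' lemma \cite{Pliss}, and finiteness then follows from the discreteness of a number field in its adeles.

In Section 4 we deduce commensurability. The general criterion is Theorem~\ref{T:criterion}.

\begin{thmB}
Let $\Gamma$ be a lattice in $G$ with algebraic traces. Assume that $\Gamma$ has a dominant element, or that for some $v\in S$ the supremum of $\ell_v/\ell$ is attained. Then every lattice elementwise commensurable with $\Gamma$ is commensurable with $\Gamma$.
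\end{thmB}

Nothing is assumed about the traces of the second lattice. Corollary~\ref{C:classes} verifies the hypothesis for two natural classes.

\begin{thmC}
The conclusion of Theorem B holds in each of the following cases.

(i) $\Gamma$ has algebraic traces and at most two unbounded places, counting $v_0$.

(ii) $\Gamma$ is non-uniform, its traces are algebraic integers, and $\ell_v\le\ell$ for all $v\in S$.
\end{thmC}

Case (i) contains all lattices with integral traces whose invariant trace field has two archimedean places, and all lattices contained in $\PSL(2,\Z[1/p])$. Case (ii) contains all non-uniform semi-arithmetic groups with a modular embedding, whatever the degree of the trace field. In particular it contains the Hecke groups and the lattice Veech groups.

\section{Galois conjugates of a lattice}

In this section we fix the notation and record three lemmas. For the arithmetic of Fuchsian and Kleinian groups we refer to \cite{MR}. Hyperbolic elements are counted as loxodromic, and powers are always nonzero powers. We write $\bbH$ for $\bbH^2$ or $\bbH^3$ according to $G$, and $d$ for its metric. The preimage in $\SL(2,\C)$ of a group $\Gamma$ is denoted by $\tG$, and we use the same letter for an element and a lift of it.

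\subsection{Places}
From now on $\Gamma$ is a lattice in $G$ with algebraic traces. After a conjugation, $\tG\subset\SL(2,\Qb)$. The invariant trace field $k=\Q(\tr^2\gamma\mid\gamma\in\Gamma)$ is a number field. It does not change under passage to a finite index subgroup, and it contains all traces of the finite index subgroup $\Gamma^{(2)}$ generated by the squares \cite[Chapter 3]{MR}.

For each place $v$ of $k$ we fix an absolute value $|\cdot|_v$ on $\Qb$ that extends it. If $v$ is archimedean we take $|x|_v=|\sigma_v(x)|$ for an embedding $\sigma_v:\Qb\to\C$, and $\sigma_{v_0}$ is the inclusion. If $g\in\SL(2,\Qb)$ has eigenvalues $\mu^{\pm1}$, we put
$$\ell_v(g):=2\,\bigl|\log|\mu|_v\bigr|.$$
This depends only on $\tr^2g$, and $\ell_{v_0}=\ell$. A group is \textit{bounded at} $v$ if its matrix entries are bounded for $|\cdot|_v$. A finitely generated subgroup of $\SL(2,\Qb)$ has $v$-integral entries for almost all $v$. Hence
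$$S:=\{v\ne v_0\mid \ell_v\text{ is not identically zero on }\Gamma\}$$
is finite.

\begin{lemma}\label{L:bounded}
Let $H\subset\SL(2,\Qb)$ be nonelementary. If $\ell_v$ vanishes on $H$, then $H$ is bounded at $v$.
\end{lemma}
\begin{proof}
The group $H$ is irreducible, so it contains a basis $e_1,\dots,e_4$ of $M(2,\Qb)$. For $h\in H$ we have $|\tr(he_i)|_v\le2$. Since the trace form is nondegenerate, the entries of $h$ are fixed linear combinations of these four numbers.
\end{proof}

\subsection{The limit cone and dominant elements}
For a loxodromic $\gamma\in\Gamma$ we define $y(\gamma)\in\R^S_{\ge0}$ by $y_v(\gamma):=\ell_v(\gamma)/\ell(\gamma)$. The vectors $(1,y(\gamma))$ span the rays whose closure is Benoist's limit cone \cite{Ben97} of $\Gamma$ acting at the places in $\{v_0\}\cup S$. For a \textit{weight} $b\in\R^S_{\ge0}$ let
$$C(b):=\sup\{\,b\cdot y(\gamma)\mid\gamma\in\Gamma\text{ loxodromic}\,\},$$
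and let $M_v:=\sup_\gamma y_v(\gamma)$. Lemma~\ref{L:maps} will show that these numbers are finite. The $M_v$ are close relatives of the stretch studied in \cite{BCDT}.

We write $a^{(v)}$ for the weight obtained from $a$ by setting the coordinate $v$ equal to zero. Thus $w$ is \textit{dominant} if there is $a\in\R^S_{>0}$ with
\begin{equation}\label{E:dom}
a\cdot y(w)>C(a^{(v)})\qquad\text{for all }v\in S.
\end{equation}
Since $C(a^{(v)})\ge a^{(v)}\cdot y(w)$, a dominant element has $\ell_v(w)>0$ for all $v\in S$. If $S$ is empty, every loxodromic element is dominant.

As $y(\gamma^n)=y(\gamma)$, none of these notions changes when $\Gamma$ is replaced by a finite index subgroup. The same is true of elementwise commensurability. \textit{In the proofs we therefore assume that $\Gamma$ is torsion-free and that its traces lie in $k$.} Every nontrivial element of $\Gamma$ is then loxodromic or parabolic, and in the second case all $\ell_v$ vanish on it.

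\begin{lemma}\label{L:cusp}
If $\Gamma$ is non-uniform, then $S$ contains all archimedean places other than $v_0$, and there are loxodromic $\gamma_n\in\Gamma$ with $y_v(\gamma_n)\to1$ at all of them. In particular $C(b)\ge\sum_{v\ \mathrm{arch.}}b_v$.
\end{lemma}
\begin{proof}
Let $u\in\tG$ be parabolic with trace $2$, and let $g\in\tG$ move the fixed point of $u$. Then $c:=\tr((u-1)g)\neq0$ and $\tr(u^ng)=\tr g+nc$. So $\ell_v(u^ng)=2\log n+O(1)$ at every archimedean place, including $v_0$.
\end{proof}

The next lemma is needed only for the second alternative in Theorem B. At an archimedean place its proof is the argument of Geninska \cite[\S5.3]{Gen}.

\begin{lemma}\label{L:nonconstant}
For each $v\in S$, the function $y_v$ is not constant.
\end{lemma}
\begin{proof}
Suppose that $v$ is finite. Then $\ell_v$ takes its values in a cyclic subgroup of $\R$. If $y_v$ were constant, the same would hold for $\ell$. But the translation lengths of a Zariski dense subgroup of $G$ generate a dense subgroup of $\R$ \cite{Ben00}.

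Suppose that $v$ is archimedean. The group $\sigma_v(\Gamma)$ is irreducible and unbounded. Its real Zariski closure $G_v$ is $\PSL(2,\C)$ if $v$ is complex and a conjugate of $\PSL(2,\R)$ if $v$ is real. By the criterion of Dal'Bo and Kim \cite{DK}, the graph of $\gamma\mapsto\sigma_v(\gamma)$ is Zariski dense in $G\times G_v$ unless this map extends to a continuous isomorphism. Such an isomorphism preserves $\tr^2$ up to complex conjugation, which would give $v=v_0$. So the graph is Zariski dense. By Benoist's theorem \cite{Ben97} its limit cone has nonempty interior, and hence $\ell_v/\ell$ is not constant.
\end{proof}

\section{Equivariant maps}

The constants $C(b)$ are defined by closed geodesics. The aim of this section is to show that they also control arbitrary geodesic segments, up to an additive error.

\subsection{The spaces $X_v$}
Let $F\supset k$ be a number field containing the entries of $\tG$. For an archimedean $v\in S$ let $X_v$ be $\bbH^3$, on which $\SL(2,F)$ acts through $\sigma_v$. For a finite $v\in S$ let $X_v$ be the Bruhat--Tits tree of $\SL(2,F_v)$, where $F_v$ is the completion of $F$. Its edges are given length $-\log|\pi|_v$ for a uniformizer $\pi$. We denote the metric of $X_v$ by $d_v$.

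Every point $x$ of $\bbH^3$, and every vertex $x$ of the tree, determines a norm on the plane up to a scalar, and hence an operator norm $\|\cdot\|_x$ on $2\times2$ matrices. For $g\in\SL(2,F)$ and any matrix $m$ we have
\begin{equation}\label{E:norms}
d_v(x,gx)=2\log\|g\|_x,\qquad |\tr\, m|_v\le2\|m\|_x,\qquad
\ell_v(g)=\lim_{n\to\infty}\tfrac1n d_v(x,g^nx)\le d_v(x,gx).
\end{equation}
The same formulas hold at $v_0$ for $x\in\bbH$. If $\ell_v(g)>0$, then $g$ has an axis in $X_v$ and translates it by $\ell_v(g)$. We fix base points $o\in\bbH$ and $o_v\in X_v$, the latter a vertex if $v$ is finite.

Choose a $\Gamma$-invariant, locally finite family of open horoballs in $\bbH$ with disjoint closures, centered at the parabolic fixed points. The family is empty if $\Gamma$ is cocompact. Its complement $N$ is compact modulo $\Gamma$. The following construction is standard; compare \cite{GK}.

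\begin{lemma}\label{L:maps}
For $v\in S$ there are a $\Gamma$-equivariant map $f_v:\bbH\to X_v$, with values in the vertices if $v$ is finite, and a constant $L$ with the following properties.

(a) $f_v(gx)=go_v$ for all $g\in\Gamma$ and all $x$ in a fixed relatively compact fundamental set for the action of $\Gamma$ on $N$.

(b) If $p$ and $q$ lie in the closure of one horoball, then $d_v(f_vp,f_vq)$ is at most $d(p,q)+L$ for archimedean $v$, and at most $L$ for finite $v$.

(c) $d_v(f_vp,f_vq)\le L(d(p,q)+1)$ for all $p,q\in\bbH$. Consequently $\ell_v\le L\ell$ on $\Gamma$.
\end{lemma}
\begin{proof}
We take (a) as the definition on $N$. There are finitely many orbits of horoballs. Write a representative as $\{(x,h)\mid h>1\}$ in the upper half-space model. Its stabilizer $P$ is a lattice of translations in the variable $x$, and $P$ is unipotent at every place.

If $v$ is finite, $P$ fixes a vertex of $X_v$, and we map the horoball to this vertex. If $v$ is archimedean, we choose upper half-space coordinates on $X_v$ in which $P$ acts by translations. This action extends to an $\R$-linear map $\alpha$, and we put $f_v(x,h):=(\alpha(x),h)$. The formula
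\begin{equation}\label{E:cosh}
\cosh d\bigl((x,h),(x',h')\bigr)=1+\frac{|x-x'|^2+(h-h')^2}{2hh'}
\end{equation}
shows that this map increases distances by at most an additive constant. We extend $f_v$ to the other horoballs by equivariance.

The map $f_v$ is bounded on compact sets. On a horosphere, the continuous extension of the formula from the horoball differs from $f_v$ by a bounded amount, because both are $P$-equivariant and $P$ acts cocompactly there. This proves (b).

If $d(p,q)\le1$, then either $p$ and $q$ lie in one horoball, or both are within distance $1$ of $N$. In both cases $d_v(f_vp,f_vq)$ is bounded by a constant. Subdividing a segment gives the first claim of (c), and the second follows from \eqref{E:norms}.
\end{proof}

\subsection{A displacement inequality}
We first compare displacements with translation lengths. The next lemma is the case of $\SL(2)$ of a result of Abels, Margulis and Soifer \cite{AMS}, used at several places at once. We include the short proof.

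\begin{lemma}\label{L:AMS}
There are a finite set $E\subset\tG$ and a constant $B$ such that for every $g\in\tG$ some $e\in E$ satisfies
$$d_v(o_v,go_v)\le\ell_v(ge)+B\qquad\text{for all }v\in S.$$
\end{lemma}
\begin{proof}
The group $\tG$ is Zariski dense in $\SL(2)$, so it is not contained in a finite union of proper linear subspaces of $M(2,F)$. Hence we can choose $E$ with $3|S|+4$ elements, any four of which are linearly independent.

The trace form is nondegenerate. So there is $c>0$ such that, for every $v\in S$ and every matrix $g$, at most three elements $e\in E$ satisfy $|\tr(ge)|_v<c\|g\|_{o_v}$. Thus some $e\in E$ has $|\tr(ge)|_v\ge c\|g\|_{o_v}$ for all $v\in S$. For this element,
$$\ell_v(ge)\ge2\log\bigl(|\tr(ge)|_v/2\bigr)\ge d_v(o_v,go_v)+2\log(c/2).\qedhere$$
\end{proof}

For a weight $b$ we define a $\Gamma$-invariant pseudometric on $\bbH$ by
$$D_b(p,q):=\sum_{v\in S}b_v\,d_v(f_vp,f_vq).$$

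\begin{proposition}\label{P:displacement}
For every weight $b$ there is a constant $B_b$ such that
$$D_b(p,q)\le C(b)\,d(p,q)+B_b\qquad\text{for all }p,q\in\bbH.$$
\end{proposition}
\begin{proof}
First let $p,q\in N$. By Lemma~\ref{L:maps}(a) there is $g\in\Gamma$ with $d_v(f_vp,f_vq)=d_v(o_v,go_v)$ for all $v$ and $d(o,go)\le d(p,q)+O(1)$. Choose $e$ as in Lemma~\ref{L:AMS}. Then
$$D_b(p,q)\le\sum_vb_v\ell_v(ge)+O(1)\le C(b)\,\ell(ge)+O(1)\le C(b)\,d(p,q)+O(1).$$
If $p$ and $q$ lie in the closure of one horoball, the inequality follows from Lemma~\ref{L:maps}(b) and Lemma~\ref{L:cusp}. Any segment $[p,q]$ is the concatenation of at most three segments of these two kinds: we cut where it leaves the horoball containing $p$ and where it enters the horoball containing $q$, if there are such horoballs. The triangle inequality for $D_b$ completes the proof.
\end{proof}

\section{Conjugates of a dominant element}

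In this section we prove Theorem A. We first find a good point on each of the closed geodesics in question, and then we count.

\subsection{A point that is close to all the axes}
Busemann functions are normalized to decrease towards their center.

\begin{lemma}\label{L:geometry}
Let $X$ be $\bbH^3$ or a tree, let $\xi^-\ne\xi^+$ be boundary points, and let $\beta$ be a Busemann function centered at $\xi^+$. Let $x_0,x_1,\ldots$ be a sequence converging to $\xi^-$ such that
$$d(x_j,x_{j+1})\le K\qquad\text{and}\qquad\beta(x_j)-\beta(x_0)\ge cj-B\qquad\text{for all }j\ge0,$$
where $c>0$. Then the distance from $x_0$ to the line $(\xi^-,\xi^+)$ is bounded in terms of $K$, $c$ and $B$.
\end{lemma}
\begin{proof}
Let $X=\bbH^3$. We may take $\xi^+=\infty$ and $x_j=(z_j,h_j)$ with $h_0=1$. Then $h_j\le e^{B-cj}$. By \eqref{E:cosh} we have $|z_j-z_{j+1}|\le2\sinh(K/2)\sqrt{h_jh_{j+1}}$, and hence
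$$|z_0-\xi^-|\le\frac{2\sinh(K/2)\,e^B}{1-e^{-c}}.$$
The left hand side is the hyperbolic sine of the distance from $x_0$ to the line.

Let $X$ be a tree. Let $m$ be the projection of $x_0$ to the line and suppose that $r:=d(x_0,m)>0$. Then $\beta(x_0)=\beta(m)+r$. The sequence eventually leaves the component of $X\setminus\{m\}$ that contains $x_0$. The first $x_j$ outside this component satisfies $d(x_j,m)\le K$. Therefore $-B\le\beta(x_j)-\beta(x_0)\le K-r$.
\end{proof}

\begin{proposition}\label{P:point}
Let $w\in\Gamma$ be dominant. There is a constant $R$ with the following property. If $\gamma\in\Gamma$ is loxodromic and $y(\gamma)=y(w)$, then the axis of $\gamma$ in $\bbH$ contains a point $p$ such that, for all $v\in S$, the point $f_v(p)$ is within distance $R$ of the axis of $\gamma$ in $X_v$.
\end{proposition}
\begin{proof}
We may assume that $S$ is not empty. Let $a$ be a weight satisfying \eqref{E:dom}, and put
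$$y:=y(w),\qquad\eta:=a\cdot y-\max_{v\in S}C(a^{(v)})>0,\qquad B:=1+\max_{v\in S}B_{a^{(v)}}.$$
Let $T:=\ell(\gamma)$ and parametrize the axis of $\gamma$ by arc length, so that $p(t+T)=\gamma p(t)$. For $v\in S$ we have $\ell_v(\gamma)=y_vT>0$. Let $\xi^+_v$ and $\xi^-_v$ be the attractive and the repulsive fixed point of $\gamma$ in $\partial X_v$, and let $\beta_v$ be a Busemann function centered at $\xi_v^+$. The function
$$s_v(t):=-\beta_v\bigl(f_v(p(t))\bigr)$$
satisfies $s_v(t+T)=s_v(t)+y_vT$. Hence
$$\varphi(t):=\sum_{v\in S}a_vs_v(t)-(a\cdot y)\,t$$
is $T$-periodic. It is bounded by Lemma~\ref{L:maps}(c). Choose $t_0$ with $\varphi(t_0)\ge\sup\varphi-1$. Then for all $j\ge0$,
\begin{equation}\label{E:pliss}
\sum_{u\in S}a_u\bigl(s_u(t_0)-s_u(t_0-j)\bigr)\ge(a\cdot y)\,j-1.
\end{equation}

Now fix $v\in S$. Busemann functions are $1$-Lipschitz, so Proposition~\ref{P:displacement} gives
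$$\sum_{u\ne v}a_u\bigl(s_u(t_0)-s_u(t_0-j)\bigr)\le D_{a^{(v)}}\bigl(p(t_0),p(t_0-j)\bigr)\le C(a^{(v)})\,j+B_{a^{(v)}}.$$
Subtracting this from \eqref{E:pliss}, we get
$$a_v\bigl(s_v(t_0)-s_v(t_0-j)\bigr)\ge\eta j-B.$$

Put $x_j:=f_v(p(t_0-j))$. The last inequality says that $\beta_v(x_j)-\beta_v(x_0)\ge(\eta j-B)/a_v$. By Lemma~\ref{L:maps}(c), consecutive points are at distance at most $2L$. The points $x_j$ stay at bounded distance from $\gamma^{-\lfloor j/T\rfloor}x_0$, so they converge to $\xi_v^-$. Lemma~\ref{L:geometry} now bounds the distance from $x_0$ to the axis of $\gamma$ by a constant that does not depend on $\gamma$. The time $t_0$ is the same for all $v$, and we take $p:=p(t_0)$.
\end{proof}

\subsection{The finiteness theorem}

\begin{theorem}\label{T:finite}
Let $w\in\Gamma$ be dominant. Let $\Lambda\subset\PSL(2,\Qb)$ be finitely generated and bounded at every place $v\notin S\cup\{v_0\}$. Then the elements $\lambda w\lambda^{-1}$, $\lambda\in\Lambda$, that have a power in $\Gamma$ fall into finitely many $\Gamma$-conjugacy classes.
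\end{theorem}
\begin{proof}
A conjugate of $w$ is determined by its oriented axis. So we may replace $w$ by a power, and our standing assumptions on $\Gamma$ are harmless. We choose the field $F$ of Section 2 so that it also contains the entries of $\tL$.

Let $w'=\lambda w\lambda^{-1}$ be such that $\gamma:=(w')^n$ lies in $\tG$ for some $n\ge1$. All constants below are independent of $w'$ and $n$.

\textbf{Step 1.} \textit{The numbers $\tr(w'e)$, $e\in\tG$, lie in $k$ and are bounded at the places outside $S\cup\{v_0\}$.}

By the Cayley--Hamilton theorem, $\gamma=c_1w'+c_0$ with $c_0,c_1\in\Z[\tr\, w]\subset k$. Since $\gamma$ is not scalar, $c_1\neq0$. So $w'$ is a $k$-linear combination of $\gamma$ and $1$, and $\tr(w'e)\in k$.

At a place $v\notin S\cup\{v_0\}$ the group $\tL$ is bounded by assumption, and $\tG$ is bounded by Lemma~\ref{L:bounded}. Both groups are integral at almost all places. Hence there are constants $\kappa_v\ge1$, almost all equal to $1$, with
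\begin{equation}\label{E:outside}
|\tr(w'e)|_v\le\kappa_v\qquad\text{for all }e\in\tG\text{ and }v\notin S\cup\{v_0\}.
\end{equation}

\textbf{Step 2.} \textit{Bounds at the remaining places.}

As $\gamma$ and $w^n$ have the same trace, $y(\gamma)=y(w)$. Let $p$ be the point given by Proposition~\ref{P:point}. The elements $w'$ and $\gamma$ have the same axis in $\bbH$ and in each $X_v$. Therefore
$$d(p,w'p)=\ell(w)\qquad\text{and}\qquad d_v(f_vp,w'f_vp)\le\ell_v(w)+2R\quad\text{for }v\in S.$$
For $e\in\tG$, Lemma~\ref{L:maps}(c) gives $d_v(f_vp,ef_vp)\le L(d(p,ep)+1)$. We apply \eqref{E:norms} at the points $p$ and $f_vp$. It follows that for every $r$ there is a constant $\kappa(r)$ with
\begin{equation}\label{E:inside}
|\tr(w'e)|_v\le\kappa(r)\qquad\text{whenever }e\in\tG,\ d(p,ep)\le r\text{ and }v\in S\cup\{v_0\}.
\end{equation}

\textbf{Step 3.} \textit{The point $p$ is at bounded distance from the orbit $\Gamma o$.}

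This is clear if $p\in N$. Otherwise $p$ lies in one of the horoballs, at some height $h>1$ in the coordinates of Lemma~\ref{L:maps}. There are finitely many cusps, so the stabilizer of this horoball contains a parabolic element $u\in\tG$ of trace $2$ with
$$\|u-1\|_p=2\sinh\bigl(d(p,up)/2\bigr)=O(1/h).$$
Consider
$$\tau:=\tr\bigl(w'(u-1)\bigr)=\tr(w'u)-\tr(w')\in k.$$
In a discrete group a loxodromic and a parabolic element have no common fixed point. So $w'$ moves the fixed point of $u$, which means that $\tau\ne0$. At $v_0$ we have $|\tau|\le2\|w'\|_p\|u-1\|_p=O(1/h)$. By \eqref{E:outside} and \eqref{E:inside}, $\tau$ is bounded at each of the other places, and $|\tau|_v\le1$ outside a fixed finite set of places. The product formula now bounds $h$.

\textbf{Step 4.} \textit{Conclusion.}

Fix a basis $e_1,\dots,e_4$ of $M(2,F)$ contained in $\tG$. By Step 3 there is $g\in\tG$ for which $d(p,go)$ is bounded. Then the distances $d(p,ge_ig^{-1}p)$ are bounded too. By \eqref{E:outside} and \eqref{E:inside}, the four numbers
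$$\tr(g^{-1}w'g\,e_i)=\tr(w'\,ge_ig^{-1})\in k$$
satisfy a fixed bound at every place, and this bound is $1$ at almost all places. Only finitely many elements of $k$ satisfy such a system of bounds. Since the four numbers determine $g^{-1}w'g$, this matrix belongs to a fixed finite set.
\end{proof}

\section{Commensurability}

We now prove Theorems B and C, and then we describe what remains open.

\subsection{Lattices with a dominant element}
In this case the second group need not be a lattice.

\begin{theorem}\label{T:dominant}
Let $\Lambda$ be a finitely generated nonelementary discrete subgroup of $G$. Assume that every loxodromic element of $\Lambda$ has a power in $\Gamma$, and that one of these powers is dominant. Then $\Lambda\cap\Gamma$ has finite index in $\Lambda$.
\end{theorem}
\begin{proof}
The fixed points of the loxodromic elements of $\Lambda$ are fixed points of elements of $\Gamma$, so they are algebraic. There are at least three of them and $\Lambda$ permutes them. Hence $\Lambda\subset\PSL(2,\Qb)$.

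Let $v\notin S\cup\{v_0\}$. Then $\ell_v$ vanishes on the loxodromic elements of $\Lambda$, because it vanishes on their powers in $\Gamma$. The other elements of $\Lambda$ are parabolic or of finite order, so $\ell_v$ vanishes on them as well. By Lemma~\ref{L:bounded}, $\Lambda$ is bounded at $v$.

Let $w\in\Lambda\cap\Gamma$ be dominant and let $A$ be its axis. Every $\Lambda$-conjugate of $w$ has a power in $\Gamma$. By Theorem~\ref{T:finite}, the lines $\lambda A$, $\lambda\in\Lambda$, project to finitely many closed geodesics of $\Gamma\backslash\bbH$. Let $\mathcal F$ be the family of all lifts of these closed geodesics. It is locally finite, and its union is compact modulo $\Gamma$.

Fix a point $p_0\in A$ and a line $A'\ne A$ in the orbit $\Lambda A$. For each $\lambda\in\Lambda$ there is $g\in\Gamma$ such that $m:=g^{-1}\lambda$ maps $p_0$ into a fixed compact set. Then $mA$ and $mA'$ are members of $\mathcal F$ that meet a fixed compact set, so there are finitely many possibilities for them. The lines $A$ and $A'$ have at least three endpoints altogether, and hence there are finitely many possibilities for $m$. Thus $\Lambda$ is covered by finitely many cosets $\Gamma m$.
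\end{proof}

\subsection{Lattices with an extremal closed geodesic}
Here we use the following consequence of Ratner's theorem, due to Shah \cite[Corollary 1.5]{Shah}: \textit{if two lattices $\Gamma$ and $\Lambda$ in $G$ are not commensurable, then $\Gamma\Lambda$ is dense in $G$.} Inequality \eqref{E:sub} below is a form of the subordination principle of ergodic optimization \cite{Bou}.

\begin{proposition}\label{P:extremal}
Let $b$ be a weight such that $b\cdot y$ is not constant, and let $w\in\Gamma$ be loxodromic with $b\cdot y(w)=C(b)$. Let $\Lambda$ be a lattice in $G$ such that every $\Lambda$-conjugate of $w$ has a power in $\Gamma$. Then $\Lambda$ and $\Gamma$ are commensurable.
\end{proposition}
\begin{proof}
Write $C:=C(b)$, and let $A$ be the axis of $w$. Let $g\in\Gamma\Lambda$. The element $gwg^{-1}$ has a power $\gamma$ in $\Gamma$. Its axis is $gA$, and $y(\gamma)=y(w)$. Given $p,q\in gA$, we replace $\gamma$ by a power such that $q$ lies between $p$ and $\gamma p$. By \eqref{E:norms} and Proposition~\ref{P:displacement},
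$$C\ell(\gamma)=\sum_vb_v\ell_v(\gamma)\le D_b(p,\gamma p)\le D_b(p,q)+C\bigl(\ell(\gamma)-d(p,q)\bigr)+B_b.$$
Hence
\begin{equation}\label{E:sub}
D_b(p,q)\ge C\,d(p,q)-B_b\qquad\text{for all }g\in\Gamma\Lambda\text{ and }p,q\in gA.
\end{equation}

Suppose that the lattices are not commensurable. Then $\Gamma\Lambda$ is dense, so any two points $p_0,q_0\in\bbH$ are within distance $1$ of some line $gA$ with $g\in\Gamma\Lambda$. From \eqref{E:sub} and Proposition~\ref{P:displacement} we get
$$D_b(p_0,q_0)\ge C\,d(p_0,q_0)-4C-3B_b.$$
Take $q_0=h^np_0$ for a loxodromic $h\in\Gamma$, divide by $n$ and let $n\to\infty$. This gives $b\cdot y(h)\ge C$ for every such $h$. So $b\cdot y$ is constant, a contradiction.
\end{proof}

\begin{theorem}\label{T:criterion}
Assume that $\Gamma$ has a dominant element, or that $M_v=y_v(w)$ for some $v\in S$ and some loxodromic $w\in\Gamma$. Then every lattice $\Lambda$ in $G$ that is elementwise commensurable with $\Gamma$ is commensurable with $\Gamma$.
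\end{theorem}
\begin{proof}
In the first case a dominant element has a power in $\Lambda$, and this power is again dominant. By Theorem~\ref{T:dominant}, $\Lambda\cap\Gamma$ has finite index in $\Lambda$. It is therefore a lattice, and so it has finite index in $\Gamma$ too.

In the second case $w$ has a power in $\Lambda$. So every $\Lambda$-conjugate of $w$ has a power in $\Lambda$, and hence one in $\Gamma$. By Lemma~\ref{L:nonconstant} we can apply Proposition~\ref{P:extremal} with the weight that is $1$ at $v$ and $0$ elsewhere.
\end{proof}

\subsection{Existence of dominant elements}
Let $J$ be the closure of the set of all vectors $y(\gamma)$. It is a compact slice of the limit cone.

\begin{lemma}\label{L:existence}
(a) A loxodromic $w\in\Gamma$ is dominant if
$$\sum_{v\in S}\Bigl(1-\frac{y_v(w)}{M_v}\Bigr)<1.$$

(b) Let $a\in\R^S_{>0}$. If every point of $J$ at which $a\cdot y$ is maximal has only positive coordinates, then $\Gamma$ has a dominant element.
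\end{lemma}
\begin{proof}
(a) For the weight $a_v:=1/M_v$ we have $C(a^{(v)})\le|S|-1<a\cdot y(w)$.

(b) Suppose that $C(a^{(v)})=C(a)$ for some $v$. A point of $J$ that maximizes $a^{(v)}\cdot y$ then maximizes $a\cdot y$ and has $y_v=0$, which is excluded. Hence $\max_vC(a^{(v)})<C(a)$. Any $w$ with $a\cdot y(w)$ close enough to $C(a)$ is dominant.
\end{proof}

\begin{corollary}\label{C:classes}
Assume that $|S|\le1$, or that $\Gamma$ is non-uniform, has integral traces and satisfies $\ell_v\le\ell$ for all $v\in S$. Then every lattice elementwise commensurable with $\Gamma$ is commensurable with $\Gamma$.
\end{corollary}
\begin{proof}
By Theorem~\ref{T:criterion} it is enough to find a dominant element. If $S$ is empty, any loxodromic element will do. If $S=\{v\}$, any element with $\ell_v>0$ will do.

In the remaining case $S$ contains no finite place, because the eigenvalues are units. By Lemma~\ref{L:cusp} we have $M_v=1$ for all $v\in S$, and there are elements $\gamma_n$ with $y(\gamma_n)\to(1,\dots,1)$. These are dominant for large $n$ by Lemma~\ref{L:existence}(a).
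\end{proof}

\begin{rem}
A modular embedding of a semi-arithmetic group provides equivariant holomorphic maps between hyperbolic planes, so $\ell_v\le\ell$ by the Schwarz--Pick lemma \cite{SW}. Triangle groups have modular embeddings \cite{CW}, and thus the corollary covers all triangle groups with a cusp. A lattice Veech group is non-uniform. The eigenvalues of its hyperbolic elements are algebraic units, and the larger one bounds the moduli of all its Galois conjugates \cite{McM}. So these groups are covered as well.
\end{rem}

For the question of Mess we obtain the following restriction on a counterexample.

\begin{corollary}
Let $\Gamma$ be as in Theorem~\ref{T:criterion}, and let $\Lambda$ be a lattice with the same axes that is not commensurable with $\Gamma$. Then there are $\gamma\in\Gamma$ and $\lambda\in\Lambda$ with a common axis that generate a free abelian group of rank two.
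\end{corollary}
\begin{proof}
By Theorem~\ref{T:criterion}, some loxodromic element of one of the groups has no power in the other. The other group contains a loxodromic element with the same axis. The two elements commute and have no common power.
\end{proof}

\subsection{The remaining cases}\label{S:left}
A lattice with algebraic traces escapes Theorem~\ref{T:criterion} only if $|S|\ge2$, none of the suprema $M_v$ is attained, and every face of $J$ on which a positive weight is maximal meets a coordinate hyperplane. For $S=\{u,v\}$, Lemma~\ref{L:existence}(a) shows that such a lattice must satisfy $y_u/M_u+y_v/M_v\le1$ on all of $J$. We know of no lattice with these properties, but we have not ruled one out. We have also not treated Fuchsian lattices with a transcendental trace.

The existence of common powers is used in an essential way, namely in the equality $y(\gamma)=y(w)$ in the proofs of Theorem~\ref{T:finite} and Proposition~\ref{P:extremal}. If $\gamma$ merely shares its axis with a conjugate of $w$, we have no control over $y(\gamma)$. For this reason our argument does not decide the question of Mess, even for the lattices in Theorem C.

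\end{document}
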